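# Finite-size laws and two-sided bounds for the excitation modes of a quantum droplet, with application to the QMC-based functional of ³⁹K

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work with a functional fitted to quantum Monte Carlo (QMC) energies has shown that finite-range effects raise the monopole and quadrupole frequencies of ³⁹K droplets by up to 20%. Here we treat the problem analytically, for a general local equation of state. We derive the frequency of every surface mode and every breathing overtone through relative order $N^{-2/3}$, with remainder estimates. The coefficients follow from the equation of state and four integrals over the planar surface. The first correction to the quadrupole frequency has the sign opposite to that given by sharp-surface theory. We also prove, without assuming that $N$ is large, that the usual sum rules and the breathing frequency bound the quadrupole frequency from below. For large ³⁹K droplets the finite-range shift tends to 10–18% for all surface modes and to 8–10% for all breathing modes, depending on the magnetic field.

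## I. Introduction

Collective frequencies are among the most precise probes of the equation of state of an ultracold gas. They are especially informative for the self-bound Bose-Bose droplets predicted by Petrov [1] and observed in ³⁹K [2], where no trap sets the frequency scale. The standard description of these droplets adds the Lee-Huang-Yang term to the mean-field energy (MF+LHY).

The effective ranges in ³⁹K are large, and a QMC equation of state that includes them differs appreciably from MF+LHY [3]. Cikojević *et al.* [4] used it as a density functional and simulated the monopole and quadrupole oscillations at three magnetic fields. They found frequencies up to 20% above the MF+LHY ones. They also observed that the sum-rule energy $E_1=\sqrt{m_1/m_{-1}}$ estimates the frequencies well, while $E_3=\sqrt{m_3/m_1}$ does not. Both are only upper bounds. Hu and Liu [5] computed the full Bogoliubov spectrum numerically for power-law functionals of the same form.

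Much less is known analytically. The leading behavior of a large droplet is expected to be that of Rayleigh's capillary waves [6] and of sound in a sphere [1,5]. A recent effective theory couples the two, for a sharp surface of constant tension [7]. The surface thickness, however, enters at the same order as the compressibility. Its static effects are well studied for classical fluids [8,9], and a Tolman length has been fitted for K-Rb droplets [10]. Size expansions of sum-rule energies are also familiar in nuclear physics [11]. We are not aware of such an expansion for the Bogoliubov frequencies of a droplet.

In this work we obtain it, two orders beyond the liquid-drop limit, in Eqs. (25) and (30). We also obtain the two-sided bound of Eq. (24), which does not require a large droplet.

Section II introduces the functional and the constants of its planar surface. In Sec. III we derive the equilibrium and response properties that are needed. Section IV contains the bounds, the frequency expansions, and their application to ³⁹K. Section V gives a summary and outlook.

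## II. The density functional and its planar surface

As in Ref. [4], the composition of the mixture is fixed, and the droplet is described by one wavefunction with energy

$$
E=\int d\mathbf r\left[\frac{\hbar^2}{2m}|\nabla\Psi|^2+\rho\,\varepsilon(\rho)\right],\qquad \rho=|\Psi|^2 . \tag{1}
$$

We assume that the energy per atom $\varepsilon$ vanishes at $\rho=0$, tends to $+\infty$ at large $\rho$, and has a unique, nondegenerate global minimum $\mu_0<0$ at $\rho_0$. We measure densities in $\rho_0$, energies in $2|\mu_0|$, lengths in $\xi=\hbar/\sqrt{2m|\mu_0|}$, and atom numbers in $\rho_0\xi^3$. The size of the droplet is specified by

$$
R=(3N/4\pi)^{1/3}.
$$

In these units the QMC form $\varepsilon=\alpha\rho+\beta\rho^\gamma$ depends only on $\gamma$ [5]:

$$
\varepsilon=\frac{\rho^\gamma-\gamma\rho}{2(\gamma-1)} . \tag{2}
$$

MF+LHY is the case $\gamma=3/2$, for which $N$ is Petrov's $\tilde N$.

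Let $W(\psi)=\psi^2[\varepsilon(\psi^2)+\tfrac12]$. We assume that $W$ is $C^3$, and smooth for $\psi>0$, as it is for Eq. (2) with $\gamma>1$. The sound velocity is given by $c_\rho^2=\rho\,(\rho\varepsilon)''$. We need three bulk constants, all evaluated at $\rho=1$:

$$
c=c_\rho,\qquad \Gamma=\frac13+\frac{d\ln c_\rho}{d\ln\rho},\qquad \Gamma'=\frac{d^2\ln c_\rho}{(d\ln\rho)^2}. \tag{3}
$$

For Eq. (2), $c^2=\gamma/2$, $\Gamma=\gamma/2+4/3$ and $\Gamma'=-(\gamma+1)$.

The planar profile $u(z)$ falls from 1 to 0 according to $\chi_0\equiv-u'=\sqrt{2W(u)}$. We fix its origin by $\int z\,(u^2)'dz=0$ and define

$$
\sigma=\int\chi_0^2\,dz,\qquad d=\frac1\sigma\int z\chi_0^2\,dz,\qquad v=-\int z^2(u^2)'dz,\qquad \Lambda=\frac{\sigma}{c^2}. \tag{4}
$$

Here $\sigma$ is the surface tension, $-d$ is the Tolman length [8], and $v$ is the squared surface width.

The operator $H_0=-d^2/dz^2+W''(u)$ annihilates the nodeless function $\chi_0$. Zero is therefore its lowest eigenvalue. It is isolated, because $W''(u)$ tends to $4c^2$ and $1$ at the two ends. Let $\eta$ be a bounded solution of

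$$
H_0\eta=2u-\chi_0/\sigma ,
$$

which is solvable since the right side is orthogonal to $\chi_0$. The function $\hat\eta=\eta-u/2c^2$ decays exponentially on both sides. The last constant is a surface compressibility,

$$
\kappa=\int\Big(\eta H_0\eta-\frac{u^2}{c^2}\Big)dz=\int\Big(2u\hat\eta-\frac{\chi_0\eta}{\sigma}\Big)dz . \tag{5}
$$

It is unchanged if a multiple of $\chi_0$ is added to $\eta$. With $s(z)=\sigma^{-1}\int_z^\infty\chi_0^2$ one has $\chi_0^2(\eta/\chi_0)'=u^2-s$. Integration by parts then gives the quadratures

$$
d=\int(s-u^2)\,dz,\qquad \kappa=\int\left[\frac{(s-u^2)^2}{\chi_0^2}-\frac{u^2}{c^2}\right]dz-\frac1{2c^3}. \tag{6}
$$

For MF+LHY, $\chi_0=u(1-u)t$ with $t=\sqrt{1+2u}$, and $\sigma=3(1+\sqrt3)/35$ [1]. Then

$$
d=\int_1^{\sqrt3}\!dt\left\{1+(\sqrt3-1)\left[\frac{5t^3-8t}{6}-\frac1{t+1}-\frac1{t+\sqrt3}\right]\right\}=(\sqrt3-1)\Big(\frac43-\frac{\ln3}{2}\Big). \tag{7}
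$$

For $\gamma=2$ all four constants are elementary: $\sigma=1/4$, $d=1/2$, $v=\pi^2/12$ and $\kappa=-1/2$.

## III. The linear-response approach

### A. Statics

A droplet is a positive, decreasing solution, vanishing at infinity, of

$$
\psi''+\frac2r\psi'=W'(\psi)-2h\psi,\qquad h=\mu+\tfrac12 . \tag{8}
$$

For Eq. (2) it exists and is unique for every $0<h<1/2$, and the large stable droplets are those with $h\to0$ [12]. The limit $R\to\infty$ always refers to this branch. Below, $C$ denotes constants independent of $R$. We write

$$
\chi=-\psi',\qquad S=\int_0^\infty\chi^2dr,\qquad M_k=\int_0^\infty|\rho'|\,r^kdr ,
$$

so that $M_3=R^3$. The uniform liquid with the same $\mu$ has density $\rho_b=\psi_b^2$, sound velocity $c_b$, and pressure $p=h\rho_b-W(\psi_b)$.

Equation (8) has the first integral

$$
\tfrac12\chi^2-W(\psi)+h\rho=2\int_r^\infty\chi^2\,\frac{dr'}{r'} . \tag{9}
$$

At $r=0$ this shows that $\psi(0)\to1$ and that the right side is $O(h)$. Hence $\chi^2=2W(\psi)+O(h)$. Define $R_*$ by $\psi(R_*)=\psi_bu(0)$, and set $z=r-R_*$. Then $R_*\to\infty$ and $\psi\to u(z)$ uniformly, as was shown for power laws in Ref. [12].

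The potential $W-h\psi^2$ is strictly convex near $\psi_b$ and near $0$. The comparison principle, applied to $r(\psi_b-\psi)$ inside and to $r\psi$ outside, therefore gives

$$
|\psi-\psi_b\mathbf 1_{z<0}|+(1+R_*/r)\,\chi\le Ce^{-\nu|z|} \tag{10}
$$

for any $\nu<\min(1,2c)$. For $z\ge0$ we also have $C^{-1}\le\chi/\psi\le C$, where the lower bound follows from Eq. (9).

To obtain the next order, put $\varphi=\psi-\psi_bu$ and choose $\hat\eta(0)=0$. Equation (8) becomes

$$
H_0(\varphi-h\hat\eta)+\Big(\frac2{R_*}-\frac h\sigma\Big)\chi_0=\text{remainder}.
$$

We use the supremum norm with weight $e^{\nu|z|}$, and let $\|\varphi\|_\nu$ be that norm of $|\varphi|+|\varphi'|$. Cutting $\varphi$ off at $z=-R_*/2$ produces an exponentially small error, by Eq. (10) with a slightly larger $\nu$. The norm of the remainder is at most

$$
C(h^2+R_*^{-2})+C\,(h+R_*^{-1}+\sup|\varphi|)\,\|\varphi\|_\nu .
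$$

By variation of constants, this norm controls both $\|\varphi-h\hat\eta\|_\nu$ and the coefficient of $\chi_0$. Since $\sup|\varphi|\to0$, the last term can be absorbed, and

$$
\psi=\psi_bu+h\hat\eta+O(h^2e^{-\nu|z|}),\qquad h=2\sigma/R_*+O(R_*^{-2}). \tag{11}
$$

The first estimate may be differentiated once. In terms of $R_e=\rho_b^{-1}\int_0^\infty\rho\,dr$, it implies

$$
R_e=R_*+2h\!\int\! u\hat\eta\,dz+O(h^2),\qquad M_k=\rho_bR_e^k\Big[1+\frac{k(k-1)v}{2R^2}+O(R^{-3})\Big]. \tag{12}
$$

We need $S$ to second order. Two exact identities provide it without a second-order profile. Consider the surface-localized function $\tau=\frac12\chi^2+W(\psi)-\rho W(\psi_b)/\rho_b$ and its moments $J_k=\int(r-R_e)^k\tau\,dr$. Integrating Eq. (9) with the weights $1$ and $r$ gives

$$
pR_e=S+J_0,\qquad R_eJ_0+J_1=\frac{pM_2}{2\rho_b}. \tag{13}
$$

Expand $\frac12\chi^2+W(\psi)$ in $\psi-u=h\eta+O(h^2)$. The linear term is the total derivative $-[\chi_0(\psi-u)]'$. Equations (5), (11) and (12) then give

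$$
J_0=\sigma+\tfrac12h^2\kappa+O(h^3),\qquad J_1=\sigma d-h\sigma\kappa+O(h^2).
$$

Solving Eq. (13), we find $S=J_0+2J_1/R_e-2\sigma v/R^2+O(R^{-3})$ and $p=(2\sigma/R_e)(1+d/R)+O(R^{-3})$.

Finally, let $y=\ln\rho_b$. The relation $dp=c_\rho^2\,d\rho$ gives $p/c^2=y+(\Gamma+\frac16)y^2+O(y^3)$. Equation (12) with $k=3$ gives $R_b\equiv Re^{-y/3}=R_e+v/R+O(R^{-2})$. Therefore, with errors $O(R^{-3})$,

$$
\frac S\sigma=1+\frac{2d}R+\frac{\frac43d\Lambda-2v-2\sigma\kappa}{R^2}, \tag{14}
$$

$$
y=\frac{2\Lambda}R+\frac{2\Lambda d-(4\Gamma-\frac23)\Lambda^2}{R^2},\qquad x\equiv\frac{S}{\rho_bc_b^2R_b}=\frac\Lambda R+\frac{2\Lambda d-4\Gamma\Lambda^2}{R^2}. \tag{15}
$$

### B. Small oscillations and excitation spectrum

A perturbation $(f\cos\omega t-ig\sin\omega t)Y_{\ell0}$ of $\psi$ obeys the Bogoliubov equations $H_+f=2\omega g$ and $H_-g=2\omega f$, where

$$
H_-=-\Delta_\ell+W'(\psi)/\psi-2h,\qquad H_+=H_-+4c_\rho^2 .
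$$

Here $\Delta_\ell$ is the radial Laplacian with angular momentum $\ell$. The continuum starts at $\omega=|\mu|$. Scalar products and norms refer to the measure $r^2dr$.

We set $g=\psi\phi$ and introduce the quadratic forms

$$
\mathcal K[\phi]=\langle g,H_-g\rangle=\int\rho\,[r^2\phi'^2+\ell(\ell+1)\phi^2]\,dr,\qquad \mathcal R[\phi]=4\langle g,H_+^{-1}g\rangle .
$$

Two arguments will denote the associated bilinear forms. The values $\omega^{-2}$ form the spectrum of the self-adjoint operator $T$ that represents $\mathcal R$ in the scalar product $\mathcal K$.

An overbar denotes the surface average, $\bar\phi=M_2^{-1}\int|\rho'|r^2\phi\,dr$. Integration by parts gives

$$
\mathcal K[\phi,\vartheta]=-\langle\psi\Delta_\ell\phi,\psi\vartheta\rangle+M_2\,\overline{\phi'\vartheta}. \tag{16}
$$

Differentiating Eq. (8) gives

$$
H_+\chi=A\chi/r^2,\qquad A=(\ell-1)(\ell+2).
$$

Since $\chi>0$, this shows that $H_+>0$ for $\ell\ge2$. It also shows that $\chi$ is $H_+$-orthogonal to the space $X$ of functions with $\int f\chi\,dr=0$. The response thus splits exactly into a displacement of the surface and a compression:

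$$
\mathcal R[\phi]=\frac{M_2^2\,\bar\phi^{\,2}}{AS}+\mathcal C[\phi],\qquad \mathcal C[\phi]=\max_{f\in X}\{4\langle f,\psi\phi\rangle-\langle f,H_+f\rangle\}. \tag{17}
$$

This holds for $\ell\ge2$ at every $N$. It holds for $\ell=0$ at large $R$, as the next estimate shows.

### C. Response of a large droplet

Acting on $rf$, the operator $H_+$ is bounded below by $H_0-Ch$. The constraint $f\in X$ says that $rf$ is orthogonal in $L^2(dr)$ to $R\chi/r$, which tends to $\chi_0$. The gap of $H_0$ therefore gives

$$
\langle f,H_+f\rangle\ge C^{-1}\langle f,(1-\Delta_\ell)f\rangle\quad(f\in X),\qquad 0\le\mathcal C[\phi]\le C\|\psi\phi\|^2 . \tag{18}
$$

Next, let $w^2=\min(1,e^{\nu z})$ and $|\phi|_s=\|w\psi\phi\|$. We have the Poincaré inequalities

$$
|\phi-\bar\phi|_s^2\le C\,\mathcal K[\phi],\qquad \|\psi(\phi-\bar\phi)\|^2\le CR^2\,\mathcal K[\phi]. \tag{19}
$$

To prove them, first replace $\bar\phi$ by $\phi(R_*)$. For $r>R_*$ we have $(r^2\rho)'\le-r^2\rho/C$, and both follow by integration by parts. For $r<R_*$ the density is bounded above and below. There the second is the Dirichlet inequality for a ball, and the first follows from the Schwarz estimate

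$$
|\phi(r)-\phi(R_*)|^2\le C\,(1/r-1/R_*)\,\mathcal K[\phi]. \tag{20}
$$

Since $|\rho'|\le Cw^2\rho$, we then have $|\bar\phi-\phi(R_*)|^2\le C\mathcal K[\phi]/R^2$, which completes the proof.

Let $f_\phi$ be the maximizer in Eq. (17), so that $\mathcal C[\phi,\vartheta]=2\langle f_\phi,\psi\vartheta\rangle$. For a wave number $k=O(1/R)$ we put $c_k^2=c_b^2+k^2/4$ and write $f_\phi=\psi\phi/2c_k^2+\delta f$. Then

$$
\mathcal C[\phi,\vartheta]=c_k^{-2}\langle\psi\phi,\psi\vartheta\rangle+\mathcal D[\phi,\vartheta],\qquad \mathcal D[\phi,\vartheta]=2\langle\delta f,\psi\vartheta\rangle . \tag{21}
$$

Here $\delta f=f_1-\zeta\chi$, with $\zeta=(2c_k^2S)^{-1}\int\psi\phi\chi\,dr$. The function $f_1\in X$ solves $H_+f_1=F$, tested against $X$, where

$$
F=[4(c_b^2-c_\rho^2)+k^2-H_-]\,\psi\phi/2c_k^2 .
$$

Equation (18) bounds $f_1$ in terms of $F$, and Eq. (10) gives $\|\zeta\chi\|\le C|\phi|_s$. We use three consequences.

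(i) For any $\phi$ and $k=0$, the Schwarz inequality for $H_-$ gives $\|\delta f\|\le C(\mathcal K[\phi]^{1/2}+|\phi|_s)$.

(ii) If $-\Delta_\ell\phi=k^2\phi$, then $F=[2(c_b^2-c_\rho^2)\psi\phi-\chi\phi']/c_k^2$ is localized at the surface. For $\phi=(r/R)^\ell$, including $\phi=1$, this gives $\|\delta f\|=O(R)$. For $\phi=j_0(kr)$ with a node at distance $O(1)$ from $R_*$, we have $|\phi|+|\phi'|\le C(1+|z|)/R$, and hence $\|\delta f\|=O(1)$. The symmetry of $H_+$ gives $\mathcal D[\phi,\vartheta]=\langle F,f_\vartheta\rangle-2\zeta\langle\chi,\psi\vartheta\rangle$. In the last case, therefore,

$$
\mathcal D[\phi,\phi]=O(1),\qquad \mathcal D[\phi,1]=O(R).
$$

(iii) For $\phi=(r/R)^\ell$, Eq. (11) gives $F=H_0\hat\eta+\chi_0/\sigma+O(he^{-\nu|z|})$. The function $\chi_0$ differs by $O(1)$ in norm from $R^2\chi/r^2$, which is orthogonal to $X$. Now choose $\eta$ orthogonal to $\chi_0$, and cut $\hat\eta$ off near the center. Then $\psi\phi/2c_b^2+\hat\eta$ satisfies the equation for $f_\phi$, and lies in $X$, up to errors of norm $O(1)$. By Eq. (18), $\|\delta f-\hat\eta\|=O(1)$. Equation (5) then gives

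$$
\mathcal D[\phi,\phi]=\kappa R^2+O(R^{3/2}).
$$

## IV. Results

### A. Two-sided bounds

For $\ell\ge2$, let $\omega_\ell$ be the bottom of the spectrum. The sum-rule energies of the operator $r^\ell Y_{\ell0}$ are the averages $E_1^{-2}=\langle T\rangle$ and $E_3^2=\langle T^{-1}\rangle$ in the state $\phi=r^\ell$. Equation (16) gives $\mathcal K[r^\ell]=\ell M_{2\ell+1}$. Dropping $\mathcal C\ge0$ in Eq. (17), we obtain at every $N$

$$
\omega_\ell^2\le E_1^2\le\ell A\,S\,\frac{M_{2\ell+1}}{M_{\ell+2}^2}. \tag{22}
$$

The last expression describes a rigid displacement of the surface, a trial motion used for trapped clouds in Ref. [13].

From $H_-(r^\ell\psi)=2\ell r^{\ell-1}\chi$ we also obtain

$$
E_3^2=\frac{\ell(\ell-1)(2\ell+1)}{M_{2\ell+1}}\int\chi^2r^{2\ell-2}dr , \tag{23}
$$

which for $\ell=2$ is the expression in Ref. [4].

Now consider any stable droplet. Let $\Omega$ be its breathing frequency if that mode is bound, and $|\mu|$ otherwise. Thus $\Omega^2$ is the infimum of

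$$
\frac{\langle f,H_+f\rangle}{4\langle f,H_-^{-1}f\rangle}
$$

for $\ell=0$, over radial functions with $\langle f,\psi\rangle=0$. Both $H_+$ and $H_-$ increase with $\ell$. In every other channel the quotient is therefore at least $\Omega^2$ on the same subspace, which has codimension one. By the min-max principle, *each multipolarity has at most one mode below $\Omega$*.

Suppose that $E_1<\Omega$. Then this mode exists and is bound, and $(\omega^2-\omega_\ell^2)(\omega^2-\Omega^2)/\omega^2\ge0$ on the whole spectrum of the channel. Following Temple's argument [14], we average this inequality in the state $r^\ell$. The result is

$$
\boxed{\;E_1^2\,\frac{\Omega^2-E_3^2}{\Omega^2-E_1^2}\;\le\;\omega_\ell^2\;\le\;E_1^2\;} \tag{24}
$$

The lower bound is informative whenever $E_3<\Omega$. For $\ell=2$ it involves only quantities already computed in Ref. [4], and it supplies a rigorous error bar for the estimate $E_1$.

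### B. Surface modes

We now show that, for each fixed $\ell\ge2$,

$$
\boxed{\;\omega_\ell^2=\frac{\ell(\ell-1)(\ell+2)\,\sigma}{R^3}\left[1+\frac{a_1}R+\frac{a_2}{R^2}+O(R^{-5/2})\right]\;} \tag{25}
$$

where, with $q=(\ell-1)(\ell+2)\Lambda/(2\ell+3)$,

$$
\begin{aligned}
a_1&=2d-q,\\
a_2&=(\ell^2-2\ell-1)v-\ell(\ell+1)\sigma\kappa+\tfrac43d\Lambda+4q(\Gamma\Lambda-d)+\frac{\ell+5}{2\ell+5}\,q^2 .
\end{aligned} \tag{26}
$$

Let $\phi_0=(r/R)^\ell$. Equations (17) and (21), together with (iii), give

$$
\mathcal R[\phi_0]=R^{-2\ell}\left[\frac{M_{\ell+2}^2}{AS}+\frac{M_{2\ell+3}}{(2\ell+3)c_b^2}\right]+\kappa R^2+O(R^{3/2}).
$$

Inserting the moments of Eq. (12), we find

$$
E_1^2=\frac{\ell AS}{R^3}\;\frac{1+(\ell-1)^2v/R^2+O(R^{-5/2})}{1+Ax/(2\ell+3)+A\sigma\kappa/R^2}. \tag{27}
$$

It remains to include the coupling of $\phi_0$ to functions $\vartheta$ with $\mathcal K[\phi_0,\vartheta]=0$. We normalize them by $\mathcal K[\vartheta]=1$. By Eq. (16) they satisfy $\overline{r^{\ell-1}\vartheta}=0$. The relative variation of $r^{\ell-1}$ across the surface is $O(1/R)$, so Eq. (19) gives

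$$
\bar\vartheta=O(R^{-2}),\qquad |\vartheta|_s=O(1),\qquad \|\psi\vartheta\|=O(R).
$$

Hence $T=O(R^2)$ on this subspace, whereas $E_1^{-2}$ is of order $R^3$. By (ii),

$$
\mathcal R[\phi_0,\vartheta]=c^{-2}\langle\psi\phi_0,\psi\vartheta\rangle+O(R^2).
$$

The function

$$
\phi_1=\frac{M_{2\ell+3}/M_{2\ell+1}-r^2}{4\ell+6}\,\phi_0
$$

lies in the same subspace and satisfies $-\Delta_\ell\phi_1=\phi_0$. Equation (16) therefore gives

$$
\mathcal R[\phi_0,\vartheta]=\frac{\mathcal K[\phi_1,\vartheta]}{c^2}+O(R^2),\qquad \mathcal K[\phi_1]=\frac{R^5\,[1+O(1/R)]}{(2\ell+3)^2(2\ell+5)} .
$$

Thus the off-diagonal block of $T$ has squared norm $\mathcal K[\phi_1]/(c^4\ell R)$, with relative error $O(R^{-1/2})$. Eliminating the complementary block raises the top eigenvalue above $E_1^{-2}$ by this squared norm times $E_1^2[1+O(1/R)]$. We obtain

$$
\frac{E_1^2}{\omega_\ell^2}=1+\frac{\ell q^2}{(2\ell+5)R^2}+O(R^{-5/2}). \tag{28}
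$$

Equations (14), (15), (27) and (28) combine to give Eqs. (25) and (26).

These formulas explain the behavior of the sum rules reported in Ref. [4]. For the quadrupole mode of the ³⁹K functionals, the leading relative error of $E_1$ is below $0.005/R^2$. In contrast, Eq. (23) gives

$$
E_3/\omega_\ell\to\sqrt{(2\ell+1)/(\ell+2)} , \tag{29}
$$

so $E_3$ overestimates the quadrupole frequency by 11.8% even in an infinitely large droplet.

### C. Breathing modes

For each fixed $n\ge1$, the $n$th monopole frequency is

$$
\boxed{\;\omega_{0,n}=\frac{n\pi c}{R}\exp\left[\frac{b_1}R+\frac{b_2}{R^2}+O(R^{-3})\right]\;} \tag{30}
$$

where, with $t_n=(n\pi)^{-2}$,

$$
\begin{aligned}
b_1&=2\Lambda(\Gamma-t_n),\\
b_2&=\frac1{8t_nc^2}-2v+2\Lambda d\,(\Gamma-2t_n)+\Lambda^2\Big[2\Gamma'-4\Gamma^2+\tfrac23\Gamma+8\Gamma t_n-10t_n^2\Big].
\end{aligned} \tag{31}
$$

For $\ell=0$ we have $A=-2$, and $\mathcal K$ vanishes on constants. Modes with $\omega\ne0$ therefore lie in the space $Y$ defined by $\mathcal R[\phi,1]=0$, which expresses conservation of the atom number. Since $\mathcal R[1]=-M_2^2/2S+O(R^3)<0$, the space $Y$ is complementary to the constants, and we consider $T$ on $Y$.

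We first count the levels. Let $\vartheta\in Y$ with $\mathcal K[\vartheta]=1$. Equations (17) and (18) give $|\bar\vartheta|\le CR^{-5/2}\|\psi\vartheta\|$. By Eq. (19), $\|\psi\vartheta\|=O(R)$ and $|\vartheta|_s=O(1)$. Then (i) gives

$$
\mathcal R[\vartheta]\le c_b^{-2}\|\psi\vartheta\|^2+CR .
$$

Let $r_1=R_*-\sqrt R$. Replace $\vartheta$ by $\vartheta-\vartheta(r_1)$ for $r<r_1$, and by zero outside. By Eqs. (19) and (20), this changes $\|\psi\vartheta\|$ by $O(R^{3/4})$, and it does not increase $\mathcal K$. In that ball $\rho=1+O(1/R)$. Comparison with its Dirichlet eigenvalues shows that the $n$th min-max value of $T$, counted from the top, obeys

$$
\lambda_n\le(R/n\pi c)^2\,[1+o(1)]. \tag{32}
$$

We next construct approximate modes. Take $\phi=j_0(kr)$, with its $n$th node $r_0=n\pi/k$ at distance $O(1)$ from $R_*$. Equation (16) with $\vartheta=1$ gives $k^2\langle\psi\phi,\psi\rangle=-M_2\overline{\phi'}$. By (ii), the condition $\phi\in Y$ reads

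$$
\bar\phi+L\,\overline{\phi'}=O(R^{-3}),\qquad L=\frac{2S}{M_2c_k^2k^2}. \tag{33}
$$

The left side is of order $1/R$ and changes sign as $r_0$ crosses the surface. By continuity, some $k$ gives $\phi\in Y$ exactly.

Near the node, $\phi\propto(r-r_0)-(r-r_0)^2/r_0+O(|r-r_0|^3/R^2)$. The surface average has mean $\bar r=R_e+2v/R+O(R^{-2})$ and variance $v+O(1/R)$. Equation (33) then gives $r_0=R_b+L+L^2/R+O(R^{-2})$. Since $L/R_b=2t_nx\,(r_0/R_b)^2+O(R^{-3})$, it follows that

$$
\ln(r_0/R_b)=2t_nx+10t_n^2x^2+O(R^{-3}). \tag{34}
$$

Because $\phi\in Y$, we may subtract $\bar\vartheta$ from any test function. Equations (16), (17) and (21) give the exact residual

$$
\mathcal K[\phi,\vartheta]-c_k^2k^2\,\mathcal R[\phi,\vartheta]=M_2\,\overline{\phi'(\vartheta-\bar\vartheta)}-c_k^2k^2\,\mathcal D[\phi,\vartheta-\bar\vartheta]. \tag{35}
$$

We have $\phi''=O(R^{-2})$ and $\|\delta f\|=O(1)$. By Eq. (19), the right side is $O(R^{-1})\,\mathcal K[\vartheta]^{1/2}$. Since $\mathcal K[\phi]=R/2+O(1)$, the relative residual is $O(R^{-3/2})$.

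Thus $T$ has spectrum near $(R/n\pi c)^2$ for each $n$. By Eq. (32), these are simple eigenvalues and there are no others between or above them. Their relative separation is of order one.

The Kato-Temple inequality [14] bounds the distance between an isolated eigenvalue and the Rayleigh quotient by the squared residual divided by the gap. Here this is $O(R^{-3})$ in relative terms. For $\vartheta=\phi$, the right side of Eq. (35) is, by (ii),

$$
M_2\,v\,\phi'(r_0)\phi''(r_0)+O(R^{-2})=-2v/R+O(R^{-2}).
$$

Therefore

$$
\omega_{0,n}^2=\Big(c_b^2k^2+\frac{k^4}4\Big)\Big[1-\frac{4v}{R^2}+O(R^{-3})\Big]. \tag{36}
$$

Using Eq. (34), this becomes

$$
\ln\frac{\omega_{0,n}R}{n\pi c}=\Gamma y+\tfrac12\Gamma'y^2-2t_nx-10t_n^2x^2+\Big(\frac1{8t_nc^2}-2v\Big)\frac1{R^2}+O(R^{-3}).
$$

Substituting Eq. (15) gives Eqs. (30) and (31).

We can now quantify the bracket of Eq. (24). For $\ell=2$, its relative width in frequency is asymptotically $\Lambda/\pi^2R$, which is below $0.04/R$ for the ³⁹K functionals.

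### D. Application to ³⁹K

Table I lists the constants for the three QMC functionals of Ref. [4] and for MF+LHY. The integrals were evaluated with five-point interpolation formulas in the variable $u$, treating the end-point logarithms of $z(u)$ exactly. This procedure reproduces the closed MF+LHY values of $\sigma$ and $d$ to within $10^{-5}$.

**Table I.** Surface constants and expansion coefficients. The $a_i$ refer to $\ell=2$ and the $b_i$ to $n=1$.

| $B$ (G) | $\gamma$ | $\sigma$ | $d$ | $v$ | $\kappa$ | $a_1$ | $a_2$ | $b_1$ | $b_2$ |
|---|---|---|---|---|---|---|---|---|---|
| 56.230 | 1.276 | 0.2247 | 0.621 | 1.094 | −1.004 | 1.042 | 0.64 | 1.317 | −1.62 |
| 56.453 | 1.373 | 0.2291 | 0.599 | 1.040 | −0.899 | 1.008 | 0.55 | 1.280 | −1.58 |
| 56.639 | 1.440 | 0.2318 | 0.585 | 1.008 | −0.836 | 0.987 | 0.49 | 1.257 | −1.55 |
| MF+LHY | 1.5 | 0.2342 | 0.574 | 0.981 | −0.785 | 0.969 | 0.44 | 1.238 | −1.53 |

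We first compare with the sharp-surface condition

$$
\frac{Zj_\ell(Z)}{j_\ell'(Z)}=\frac{A\sigma}{\rho_bc_b^2R_b},\qquad Z=\frac{\omega R_b}{c_b},
$$

which for $\ell\ge2$ is that of Ref. [7]. Its expansion reproduces Eq. (26) with $d=v=\kappa=0$, which checks the bulk terms. For the MF+LHY quadrupole mode it gives $a_1=-0.178$, whereas the correct value is $+0.969$. A size-dependent tension would repair the first order. It cannot repair the second, because the terms in $v$ and $\kappa$ depend on $\ell$.

For $\ell=0$, Eq. (50a) of Ref. [7] has an additional constant 3 on the right side, which moves the limiting root from $\pi$ to $3.73$. Equation (30) shows that the Bogoliubov frequency has the limit $\pi$.

We turn to the finite-range shift at equal physical atom number. Let $x_\rho$ and $x_\mu$ be the QMC to MF+LHY ratios of $\rho_0$ and $|\mu_0|$. If $R$ is the MF+LHY reduced radius, the QMC one is $R\,x_\mu^{1/2}x_\rho^{-1/3}$. Restoring units in Eqs. (25) and (30), we find

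$$
\frac{\omega^{\rm QMC}}{\omega^{\rm MF+LHY}}=\Theta\Big[1+\frac\theta R+O(R^{-2})\Big], \tag{37}
$$

$$
\Theta_{\rm surf}=\Big[x_\rho x_\mu^{1/2}\frac{\sigma(\gamma)}{\sigma(3/2)}\Big]^{1/2},\qquad \Theta_{\rm br}=\Big(\frac{2\gamma x_\mu}3\Big)^{1/2}x_\rho^{1/3}.
$$

The limit $\Theta_{\rm surf}$ is common to all surface modes, and $\Theta_{\rm br}$ to all breathing modes.

**Table II.** Finite-range shifts, from the parameters tabulated in Ref. [4]. The rounding of those parameters makes $\Theta$ uncertain by about 0.01.

| $B$ (G) | $x_\rho$ | $x_\mu$ | $\Theta_{\rm surf}$ | $\theta\ (\ell=2)$ | $\Theta_{\rm br}$ | $\theta\ (n=1)$ |
|---|---|---|---|---|---|---|
| 56.230 | 1.359 | 1.139 | 1.180 | 0.056 | 1.090 | 0.13 |
| 56.453 | 1.257 | 1.133 | 1.144 | 0.026 | 1.099 | 0.06 |
| 56.639 | 1.152 | 1.114 | 1.097 | 0.005 | 1.084 | 0.01 |

The same inputs reproduce the three QMC surface tensions of Ref. [4]. Table II shows that the shifts survive in the large-droplet limit, which they approach from above.

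The finite-size terms nearly cancel in Eq. (37), but they do not cancel in a measured frequency. At $\tilde N=10^4$, the truncated series raises the MF+LHY breathing frequency by 9% over $\pi c/R$. This is as large as the finite-range shift itself, so an analysis based on the leading-order formula would confuse the two effects.

The expansions require $\omega\ll|\mu|$, and they are not accurate near the emission threshold. The frequencies quoted in the text of Ref. [4] refer to $\tilde N=100$ for the quadrupole and $\tilde N=1010$ for the monopole. Both lie just above the sizes, 94.2 and 934, at which these modes become bound [1,15]. There the truncated series overshoot the MF+LHY frequencies by 11% and 23%. They give shifts of 21% and 11%, compared with the simulated 18% and 13%.

## V. Summary and outlook

For a general local density functional, we have derived the surface and breathing frequencies of a self-bound droplet through relative order $N^{-2/3}$. The remainders are $O(N^{-5/6})$ and $O(N^{-1})$, respectively. A new QMC equation of state can thus be converted into large-droplet frequencies by four quadratures, with no time propagation. We have also turned the sum-rule estimate of the surface modes into a two-sided bound, and explained why $E_1$ succeeds where $E_3$ fails.

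The expansions hold at fixed $\ell$ and $n$, and we have not evaluated the constants in their remainders. An approximation that remains uniform up to the emission threshold would require the phase shift of phonons reflected by the planar surface. Oscillations of the composition, and gradient terms other than the kinetic energy, lie outside Eq. (1) and are natural next steps.

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[3] V. Cikojević, L. Vranješ Markić, and J. Boronat, New J. Phys. **22**, 053045 (2020).

[4] V. Cikojević, L. Vranješ Markić, M. Pi, M. Barranco, and J. Boronat, Phys. Rev. A **102**, 033335 (2020), arXiv:2007.06977.

[5] H. Hu and X.-J. Liu, Phys. Rev. A **102**, 053303 (2020), arXiv:2008.04629.

[6] Lord Rayleigh, Proc. R. Soc. London **29**, 71 (1879).

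[7] J. Mitsuhashi, K. Fujii, and M. Hongo, arXiv:2603.10304 (version dated March 12, 2026).

[8] R. C. Tolman, J. Chem. Phys. **17**, 333 (1949); M. P. A. Fisher and M. Wortis, Phys. Rev. B **29**, 6252 (1984).

[9] E. M. Blokhuis and A. E. van Giessen, J. Phys.: Condens. Matter **25**, 225003 (2013), arXiv:1304.6557.

[10] V. Cikojević, E. Poli, F. Ancilotto, L. Vranješ Markić, and J. Boronat, Phys. Rev. A **104**, 033319 (2021), arXiv:2107.05905.

[11] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979); J. P. Blaizot, Phys. Rep. **64**, 171 (1980).

[12] M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. **59**, 197 (2020), arXiv:2006.02809.

[13] U. Al Khawaja, C. J. Pethick, and H. Smith, Phys. Rev. A **60**, 1507 (1999).

[14] G. Temple, Proc. R. Soc. London A **119**, 276 (1928); T. Kato, J. Phys. Soc. Jpn. **4**, 334 (1949).

[15] G. Ferioli *et al.*, Phys. Rev. Research **2**, 013269 (2020).
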